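\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}

\title{Degree-Independent Gaps Between Primes in Dihedral Chebotarev Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
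The known bounds for gaps between primes in a nonabelian Chebotarev set grow at least exponentially in the reciprocal of its density. For ring class fields of imaginary quadratic fields we prove two results in which this dependence disappears. First, for every primitive positive definite binary quadratic form, the integers that occur infinitely often as gaps between successive primes represented by the form have lower density at least an absolute constant $c>0$. Second, let $L$ be an imaginary quadratic field of large discriminant and $n$ an odd prime. In all but $O(n^2)$ of the dihedral extensions of degree $2n$ containing $L$, every pair of conjugacy classes with the same restriction to $L$ is attained by infinitely many pairs of consecutive primes differing by at most $246$.
\end{abstract}

\maketitle

\section{Introduction}

De Polignac conjectured that every positive even integer is the difference of infinitely many pairs of consecutive primes. Zhang \cite{Zhang} proved that some integer has this property. By refining the sieve of Maynard \cite{Maynard} and Tao, the Polymath project \cite{Polymath} showed that some integer not exceeding $246$ has it. (Stadlmann \cite{Stadlmann} has recently obtained $240$, and smaller values have since been announced. We work with the published constant.) Pintz \cite{Pintz} showed that such integers have positive lower density; see also \cite{GKKL}.

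The same questions can be asked for primes with a prescribed Frobenius class. Let $K/\Q$ be a Galois extension with group $G$ and absolute discriminant $\Delta$, and let $C\subset G$ be a conjugacy class. The primes $p\nmid\Delta$ with $[\frac{K/\Q}{p}]=C$ form a \emph{Chebotarev set}, of density $\delta=|C|/|G|$. If $K$ is abelian of conductor $q$, this set has infinitely many gaps of size at most $600q$. For nonabelian $K$, Thorner \cite{Thorner} obtained the bound
\begin{equation}\label{thorner}
825\,X^3e^{X},\qquad X=\frac{|G|^2\Delta}{|C|\varphi(\Delta)}.
\end{equation}
Extensions and refinements are given in \cite{Dense,VW}.

One expects the set of recurring gaps to depend only on the congruence conditions implied by $C$, and not on $\delta$. The exponential in \eqref{thorner} cannot be removed by improving the level of distribution, for instance by means of the zero-free half-planes announced in \cite{OpenAI,Liu}. Even at level $1$, the sieve gives a translate of a $k$-tuple only $O(\log k)$ primes on average, and the nonabelian condition discards all but a small fraction of them. For the same reason, the argument of \cite{Pintz} yields only an exponentially small density of recurring gaps.

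In this paper we obtain results with absolute constants for dihedral extensions. The basic example is the set $\cP_Q$ of primes represented by a primitive positive definite binary quadratic form $Q$. Here \eqref{thorner} is exponential in the square of the class number. Let $\cD(Q)$ be the set of integers that occur infinitely often as the difference of two successive elements of $\cP_Q$.

\begin{theorem}\label{forms}
There is an absolute constant $c>0$ such that, for every primitive positive definite binary quadratic form $Q$,
\[
\liminf_{H\to\infty}\frac{|\cD(Q)\cap[1,H]|}{H}\geq c.
\]
In particular, for every $n\geq1$, a proportion at least $c$ of all positive integers are differences of infinitely many pairs of primes of the form $x^2+ny^2$.
\end{theorem}

Our second theorem recovers the constant $246$ itself. Let $L$ be an imaginary quadratic field of discriminant $D_L$. We call a finite Galois extension $K/\Q$ containing $L$ \emph{odd dihedral over $L$} if $A_K=\Gal(K/L)$ is abelian of odd order and complex conjugation acts on it by inversion. For $H>0$, say that $(\alpha,\beta)\in A_K^2$ is \emph{$H$-attained} if there are infinitely many pairs of consecutive primes $p<p'$ with
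\[
p'-p\leq H,\qquad \alpha\in\Big[\frac{K/\Q}{p}\Big],\qquad \beta\in\Big[\frac{K/\Q}{p'}\Big].
\]
Here and below, \emph{consecutive} means adjacent in the sequence of all primes. Let $\varepsilon_H(K)$ be the proportion of pairs in $A_K^2$ that are not $H$-attained.

\begin{theorem}\label{dihedral}
There are absolute constants $B$ and $D_0$ with the following property. Let $L$ be an imaginary quadratic field. Put $H=246$ if $|D_L|>D_0$, and $H=246|D_L|$ otherwise. Let $\mathcal K$ be any family of odd dihedral extensions over $L$, any two of which intersect in $L$. Then $\varepsilon_H(K)<1$ for all $K\in\mathcal K$, and
\[
\sum_{K\in\mathcal K}\frac{\varepsilon_H(K)}{1-\varepsilon_H(K)}\leq B.
\]
\end{theorem}

Thus in every such extension, whatever its degree, a proportion at least $1/(B+1)$ of the pairs is attained with gaps at most $H$. Among extensions of a given degree, almost all attain every pair.

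\begin{corollary}\label{exceptions}
Let $L$ and $H$ be as above, and let $n$ be an odd prime. All but at most $Bn^2$ of the dihedral extensions $K/\Q$ of degree $2n$ containing $L$ have the following property. For any two conjugacy classes $C,C'$ with the same restriction to $L$, there are infinitely many pairs of consecutive primes $p<p'\leq p+H$ with Frobenius classes $C$ and $C'$, respectively.
\end{corollary}

For each $L$ and $n$ there are infinitely many such extensions. Taking $C=C'$, we obtain nonabelian Chebotarev sets of arbitrarily small density with infinitely many gaps at most $246$. We also obtain, for these fields and for strings of length two, a nonabelian analogue of Shiu's theorem \cite{Shiu} on consecutive congruent primes. Frobenius classes of consecutive primes were studied numerically by Ash, Bate, and Gross \cite{ABG}.

The argument also applies when the degree grows. For an odd prime $\ell$ there are $(\ell\pm1)/2$ classes of forms of discriminant $-4\ell^2$.

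\begin{theorem}\label{conductor}
Let $N(\ell)$ be the number of classes $Q$ of discriminant $-4\ell^2$ for which $\cP_Q$ contains only finitely many pairs of consecutive primes differing by at most $492$. Then
\[
\sum_{\ell}\frac{N(\ell)}{\ell^2}<\infty.
\]
In particular, for every $\epsilon>0$, the primes $\ell$ for which more than a proportion $\epsilon$ of the classes are exceptional have a convergent sum of reciprocals.
\end{theorem}

All of these results rest on Proposition \ref{pairs}. It bounds the sieve-weighted number of pairs of primes represented by two given forms, with the expected dependence on both densities and an absolute constant. The idea is that two theta series in one genus differ by a cusp form. Hence the shifted convolution of two representation functions depends, to leading order, only on the two genera. Theorem \ref{forms} follows because the pairs supplied by the sieve cannot concentrate on few differences. Theorems \ref{dihedral} and \ref{conductor} follow from Bessel's inequality, because the pairs cannot concentrate on few classes.

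Several ingredients are due to others. Banks, Freiberg, and Maynard \cite{BFM} combined the Maynard--Tao weights with an upper bound for prime pairs in their work on limit points of normalized gaps. The device for making the primes in a tuple consecutive comes from \cite{BFT}. Power savings for shifted convolutions of modular forms are classical (see \cite{Good,Blomer}). We include a short proof of the version we need, in the spirit of Jutila's circle method \cite{Jutila}.

\begin{remark}
We do not obtain an absolute bound for the smallest recurring gap of \emph{every} form, and the proofs do not identify the exceptions in Corollary \ref{exceptions} or Theorem \ref{conductor}. To treat arbitrary Galois groups by this method, one would need an analogue of Lemma \ref{convolution} for Artin $L$-functions of higher degree. We do not have such an estimate.
\end{remark}

\section{Notation}

The letters $p$ and $\ell$ denote primes, $\tau$ is the divisor function, $e(t)=e^{2\pi it}$, and $\one_Q$ is the indicator function of $\cP_Q$. A set $\cH=\{h_1<\dots<h_k\}$ of nonnegative integers is \emph{admissible} if it misses a residue class modulo every prime. The parameter $x$ tends to infinity while tuples, forms, and smooth functions stay fixed. Implied constants and the terms $o(1)$ may depend on the fixed data, unless they are called absolute.

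For a discriminant $D<0$, let $\Cl(D)$ be the group of classes of primitive positive definite forms of discriminant $D$. A \emph{genus} is a coset of $\Cl(D)^2$, and $g=|\Cl(D)^2|$ is its size. Let $r_Q(m)$ be the number of representations of $m$ by $Q$, and put $q_D=8\prod_{p\mid D,\,p>2}p$. We use four classical facts; see \cite{Cox} and \cite[Chapters 10 and 11]{Iwaniec}.

\begin{enumerate}
\item[(Q1)] The reduced classes $a\bmod q_D$ with $(\frac Da)=1$ are partitioned into sets $R(\cG)$, one for each genus $\cG$. A prime $p\nmid 2D$ is represented by a form in $\cG$ if and only if $p\bmod q_D\in R(\cG)$. The set $R(\cG)$ is the product of a nonempty set of odd classes modulo $8$ and one coset of the squares in $(\Z/p\Z)^\times$ for each odd $p\mid D$.
\item[(Q2)] The ring class field $K_D$ has Galois group $\Cl(D)\rtimes\{\pm1\}$ over $\Q$. A prime $p\nmid2D$ lies in $\cP_Q$ if and only if its Frobenius class is $\{Q,Q^{-1}\}$. Every odd dihedral extension over $L$ lies in $K_D$ for some $D=D_Lf^2$.
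\item[(Q3)] If $m\geq1$ and $(m,2D)=1$, then $\sum_{Q\in\Cl(D)}r_Q(m)\leq6\tau(m)$.
\item[(Q4)] The series $\theta_Q(z)=\sum_{m\geq0}r_Q(m)e(mz)$ is a modular form of weight one on $\Gamma_1(|D|)$. If $Q$ and $Q_1$ lie in the same genus, then $\theta_Q-\theta_{Q_1}$ is a cusp form.
\end{enumerate}

\section{The Maynard--Tao Sieve}

We use the formulation of \cite{Polymath}, with the numbering of its arXiv version. Let $\cH$ be an admissible set of size $k\geq3$, and put
\[
w=\log\log\log x,\qquad W=4\prod_{p\leq w}p,\qquad \mathcal B=\frac{\varphi(W)}{W}\log x,\qquad \cM=\frac{x}{W\mathcal B^{k}}.
\]
The factor $4$ is absent in \cite{Polymath}. It does not affect the proofs there, which use only the size of $W$ and its set of prime factors. It ensures that $q_D\mid W$ for every fixed $D$ and large $x$. Throughout, $b$ is a class modulo $W$ with $(b+h_i,W)=1$ for all $i$, and $\sum^\flat$ denotes a sum over $x\leq n\leq2x$ with $n\equiv b\pmod W$. All estimates are uniform in $b$.

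We call $b$ \emph{isolating} if $(b+t,W)>1$ for every integer $t\in[h_1,h_k]\setminus\cH$. In that case every prime in $[n+h_1,n+h_k]$ belongs to $n+\cH$, for each $n$ in the sum $\sum^\flat$. For large $x$, any class $a\bmod q_D$ with all $a+h_i$ reduced lifts to an isolating class. Indeed, following \cite{BFT}, choose distinct primes $p_t>\max(q_D,h_k)$ and impose $b\equiv-t\pmod{p_t}$. At the remaining primes, use admissibility.

Let $\cS_k(\sigma)$ be the set of finite sums of products $F_1(t_1)\cdots F_k(t_k)$, where each $F_l:[0,\infty)\to\mathbb R$ is smooth and supported in $[0,s_l]$, and $s_1+\dots+s_k\leq\sigma$. For $F\in\cS_k(\sigma)$ define
\[
\nu_F(n)=\Bigg(\sum_{d_l\mid n+h_l\ \forall l}\mu(d_1)\cdots\mu(d_k)F\Big(\frac{\log d_1}{\log x},\dots,\frac{\log d_k}{\log x}\Big)\Bigg)^2,
\qquad
I(F)=\int_{[0,\infty)^k}(\partial_1\cdots\partial_kF)^2.
\]
We write $F^{(i)}$ for the function of $k-1$ variables obtained by setting $t_i=0$, and $F^{(i,j)}$ for the function of $k-2$ variables obtained by setting $t_i=t_j=0$.

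\begin{proposition}\label{asymptotics}
Let $Q\in\Cl(D)$ lie in the genus $\cG$. There are $\sigma_Q>0$ and $\delta_Q\in\{1/g,2/g\}$, depending only on $Q$, such that the following holds. If $F\in\cS_k(\sigma_Q)$ and $b+h_i\bmod q_D\in R(\cG)$, then
\[
\sumb\nu_F(n)=(I(F)+o(1))\cM,\qquad \sumb\one_Q(n+h_i)\nu_F(n)=(\delta_QI(F^{(i)})+o(1))\cM.
\]
\end{proposition}

\begin{proof}
The first formula is \cite[Theorem 3.6(i)]{Polymath}. For the second, let $a\in R(\cG)$ and $K'=K_D(e(1/q_D))$. The commutator subgroup of $\Gal(K'/\Q)$ is $\Cl(D)^2\times\{1\}$. By (Q1) and (Q2), the elements of $\Gal(K'/\Q)$ lying over $a$ are therefore those of $\cG\times\{a\}$. Hence the primes of $\cP_Q$ congruent to $a\bmod q_D$ form a Chebotarev set of density $\delta_Q/\varphi(q_D)$, where $\delta_Q=|\{Q,Q^{-1}\}|/g$.

By the theorem of Murty and Murty \cite{MM} (see \cite[Lemma 4.1]{Thorner}), this set satisfies the Bombieri--Vinogradov estimate for moduli coprime to $2D$, with a positive level depending only on $D$. Take $\sigma_Q$ less than half of this level. The second formula is then \cite[Theorem 3.5(i)]{Polymath}, with this estimate in place of the one for all primes. This is the substitution made in \cite[Section 4]{Thorner}.
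\end{proof}

We need a function $F$ for which $I(F^{(i,j)})$ is also under control. The construction is a crude form of the one in \cite{Maynard}; compare \cite[Section 4]{BFM}.

\begin{proposition}\label{function}
Let $\delta,\sigma_0>0$. There are arbitrarily large $k$ and functions $F\in\cS_k(\sigma_0)$ such that, with $s=9/(\delta k)$,
\[
I(F)\leq2,\qquad I(F^{(i)})\geq s/3,\qquad I(F^{(i,j)})\leq2s^2\qquad(i\neq j).
\]
\end{proposition}

\begin{proof}
For small $a>0$, put $\Lambda=\log(1/(2a))$ and $\beta=(1/a-2)^{-1}$. Let $\phi(t)=\sqrt\beta/t$ on $[a,1/2]$, and $\phi=0$ elsewhere. Then
\[
\int\phi^2=1,\qquad \int t\phi(t)^2\,dt=\beta\Lambda,\qquad \Big(\int\phi\Big)^2=\beta\Lambda^2.
\]
Take $k=\lfloor1/(4\beta\Lambda)\rfloor$, and define $\sigma$ by $\sigma\beta\Lambda^2=s$. As $a\to0$ we have $k\to\infty$ and $\sigma\sim36/(\delta\Lambda)$, so we may assume $\sigma\leq\sigma_0$. Let $f(t)=\sigma^{-k/2}\prod_l\phi(t_l/\sigma)$ on the simplex $t_l\geq0$, $\sum t_l\leq\sigma$, and $f=0$ elsewhere. We claim that
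\[
\int f^2\leq1,\qquad \int\Big(\int f\,dt_i\Big)^2\geq\frac s2,\qquad \int\Big(\iint f\,dt_i\,dt_j\Big)^2\leq s^2,
\]
where the outer integrals run over the remaining variables. The upper bounds follow by dropping the restriction to the simplex. For the lower bound, let $T_l$ be independent random variables with density $\phi^2$. Markov's inequality gives $\sum_{l\neq i}T_l\leq1/2$ with probability at least $1/2$. On this event the simplex imposes no restriction on $t_i$.

The three functionals are continuous on $L^2$ of the simplex. Approximate $f$ in $L^2$ by a finite sum $f_1$ of products of smooth functions, each product being supported in a box inside the simplex. If the approximation is close enough, then $F(t)=\int_{t_1}^\infty\cdots\int_{t_k}^\infty f_1$ has the required properties.
\end{proof}

Finally we record a quantitative form of the theorem of Polymath.

\begin{proposition}\label{fifty}
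Let $\cH$ be admissible with $k=50$. There are $c_0,\eta>0$, depending only on $\cH$, such that the following holds for large $x$. For at least $c_0\cM$ integers $n\in[x,2x]$ with $n\equiv b\pmod W$, at least two of the $n+h_i$ are prime, and none of the $n+h_i$ has a prime factor $p\leq x^\eta$.
\end{proposition}

\begin{proof}
In \cite{Polymath}, the statement $\mathrm{DHL}[50,2]$ is proved by verifying the hypotheses of Lemma 3.4 there (see Theorems 3.12 and 3.13). This provides a fixed finite sum $F$ of products of smooth compactly supported functions such that
\[
\sumb\nu_F(n)\big(\#\{i:n+h_i\text{ is prime}\}-1\big)\gg\cM.
\]
So the integers $n$ giving at least two primes have total weight $\gg\cM$. By \cite[Proposition 4.2]{Polymath}, the integers $n$ for which some $n+h_i$ has a prime factor $p\leq x^\eta$ have total weight $O(\eta\cM)$. Fix $\eta$ small enough. For the remaining $n$, each $n+h_i$ has $O_\eta(1)$ divisors, and so $\nu_F(n)=O_\eta(1)$.
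\end{proof}

\section{Pairs of Primes Represented by Quadratic Forms}

In this section we prove the following inequality.

\begin{proposition}\label{pairs}
There is an absolute constant $C_0\geq1$ with the following property. For all $D<0$, all $Q,Q'\in\Cl(D)$, all admissible $\cH$ of size $k\geq3$, all $F\in\cS_k(1/200)$, and all $i\neq j$,
\[
\sumb\one_Q(n+h_i)\one_{Q'}(n+h_j)\nu_F(n)\leq\Big(\frac{C_0\,I(F^{(i,j)})}{g^2}+o(1)\Big)\cM.
\]
\end{proposition}

We need three lemmas. The first bounds the Fourier coefficients of an automorphic function along a low horocycle.

\begin{lemma}\label{horocycle}
Let $\Phi$ be a smooth $\Gamma_1(M)$-invariant function on the upper half-plane such that $|\Phi(u+iy)|+y|\partial_u\Phi(u+iy)|\leq1$ everywhere. Put
\[
c(m,y)=\int_0^1\Phi(u+iy)e(-mu)\,du.
\]
If $h\neq0$, $y$ is small in terms of $h$, and $M\leq1/y$, then $c(h,y)\ll_h My^{1/7}$.
\end{lemma}

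\begin{proof}
Parseval's identity gives $\sum_m(1+m^2Y^2)|c(m,Y)|^2\ll1$ for every $Y>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bernstein}
\sum_m|c(m,Y)|\ll1+Y^{-1/2},\qquad \sum_m|c(m,y)|\log(2+|m|)\ll y^{-1/2}\log(1/y).
\end{equation}
Let $P=y^{-2/3}$, and let $\mathcal L$ be the set of primes $\ell\in(P,2P]$ not dividing $hM$. Then $|\mathcal L|\gg P/\log P$. For $\ell\in\mathcal L$, put $q=M\ell$ and
\[
A_\ell=\frac1\ell\sum_{\substack{a\bmod q\\ a\equiv1\ (\mathrm{mod}\ M)}}\Phi\Big(\frac aq+iy\Big)e\Big(-\frac{ha}q\Big).
\]
We evaluate $A_\ell$ in two ways.

Inserting the Fourier series at height $y$ gives
\[
A_\ell=\sum_{m\equiv h\ (\mathrm{mod}\ \ell)}c(m,y)\,e\Big(\frac{m-h}q\Big).
\]
If $m\neq h$, at most $\log|m-h|/\log P$ primes of $\mathcal L$ divide $m-h$. By \eqref{bernstein},
\begin{equation}\label{first}
\frac1{|\mathcal L|}\sum_{\ell\in\mathcal L}|A_\ell-c(h,y)|\ll_hP^{-1}y^{-1/2}\log(1/y)=y^{1/6}\log(1/y).
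\end{equation}

On the other hand, exactly one class $a$ in $A_\ell$ is divisible by $\ell$, and it contributes at most $1/\ell$. Every other $a$ has an inverse $\bar a$ modulo $q$. The matrix $\left(\begin{smallmatrix}a&(a\bar a-1)/q\\ q&\bar a\end{smallmatrix}\right)$ lies in $\Gamma_1(M)$, and it sends $-\bar a/q+iY$ to $a/q+iy$, where $Y=1/(q^2y)$. Hence
\[
|A_\ell|\leq\frac1\ell+\frac1\ell\sum_m|c(m,Y)|\,\Bigg|\sum_{\substack{a\bmod q,\ \ell\nmid a\\ a\equiv1\ (\mathrm{mod}\ M)}}e\Big(-\frac{ha+m\bar a}q\Big)\Bigg|.
\]
By the Chinese Remainder Theorem, the inner sum is a root of unity times a Kloosterman sum modulo $\ell$. Since $\ell\nmid h$, Weil's bound shows that it has modulus at most $2\sqrt\ell$. By \eqref{bernstein},
\[
A_\ell\ll P^{-1/2}(1+MPy^{1/2})\ll My^{1/6}.
\]
Together with \eqref{first}, this proves the lemma.
\end{proof}

\begin{lemma}\label{convolution}
Let $f_1=\sum a_1(m)e(mz)$ and $f_2=\sum a_2(m)e(mz)$ be fixed modular forms of weight one on $\Gamma_1(N)$ with real coefficients, and suppose that $f_1$ is a cusp form. Let $h,h'\geq0$ be fixed distinct integers. Uniformly for $1\leq r\leq x^{1/3}$ and all $n_0$,
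\[
\sum_{\substack{n\geq1\\ n\equiv n_0\ (\mathrm{mod}\ r)}}a_1(n+h)a_2(n+h')e^{-n/x}\ll r^3x^{6/7}.
\]
\end{lemma}

\begin{proof}
For $s\in\Z$, conjugation by $\left(\begin{smallmatrix}1&s/r\\0&1\end{smallmatrix}\right)$ maps $\Gamma_1(Nr^2)$ into $\Gamma_1(N)$. So the function
\[
\Phi_s(z)=y\,f_1(z+s/r)\overline{f_2(z)},\qquad z=u+iy,
\]
is invariant under $\Gamma_1(Nr^2)$. Let $\mathrm{ht}(z)=\max y/|cz+d|^2$, the maximum being over nonzero $(c,d)\in\Z^2$. The Fourier expansions at the cusps give
\[
y^{1/2}|f_1(z)|\ll\mathrm{ht}(z)^{-1/2},\qquad y^{1/2}|f_2(z)|\ll\mathrm{ht}(z)^{1/2}.
\]
On the disc of radius $y/2$ about $z$, the function $\mathrm{ht}$ changes by a bounded factor. By Cauchy's estimate, the same bounds therefore hold for $y^{3/2}|f_1'(z)|$ and $y^{3/2}|f_2'(z)|$, respectively. The identity $r(cz+d)=rc(z+s/r)+(rd-cs)$ shows that $\mathrm{ht}(z+s/r)\geq r^{-2}\mathrm{ht}(z)$. It follows that
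\[
|\Phi_s|+y|\partial_u\Phi_s|\ll r.
\]

Apply Lemma \ref{horocycle} with $M=Nr^2$, $y=1/(4\pi x)$, and frequency $h-h'$. After division by $y$ and removal of $O(1)$ initial terms, we obtain
\[
\sum_{n\geq1}a_1(n+h)a_2(n+h')e(ns/r)e^{-n/x}\ll r^3x^{6/7}.
\]
Now multiply by $e(-n_0s/r)$ and average over $s\bmod r$.
\end{proof}

Fix, once and for all, a smooth function $F_0$ on $[0,\infty)$ with $F_0(0)=1$ and support in $[0,1/250]$. Given $F\in\cS_k(1/200)$ and $i\neq j$, put
\[
F^*(t)=F_0(t_i)F_0(t_j)F^{(i,j)}.
\]
Then $F^*\in\cS_k(1/70)$. Expanding the square expresses $\nu_{F^*}$ as a combination, with bounded coefficients, of $O(x^{1/35+\epsilon})$ indicator functions of residue classes to moduli at most $x^{1/35}$. In the next lemma it is essential that the constant does not depend on $k$.

\begin{lemma}\label{divisor}
There is an absolute constant $C_1$ such that
\[
\sum_{\substack{n\geq1\\ n\equiv b\ (\mathrm{mod}\ W)}}\tau(n+h_i)\tau(n+h_j)\nu_{F^*}(n)e^{-n/x}\leq\big(C_1I(F^{(i,j)})+o(1)\big)\cM.
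\]
\end{lemma}

\begin{proof}
We use an inequality of the type due to van der Corput and Landreau \cite{Landreau}:
\begin{equation}\label{landreau}
\tau(m)\leq8\sum_{u\mid m,\ u\leq m^{1/4}}\tau(u)^7.
\end{equation}
To prove it, note that $m$ has at most three prime factors exceeding $m^{1/4}$. Group the others into as few factors $u\leq m^{1/4}$ as possible. Any two of these factors have product exceeding $m^{1/4}$, so there are at most seven. Now use $\tau(uv)\leq\tau(u)\tau(v)$.

The terms with $n>x^{11/10}$ are negligible. By \eqref{landreau} and positivity, it suffices to bound
\[
\Sigma=\sum_{u,v\leq x^{3/10}}\tau(u)^7\tau(v)^7\sum_{\substack{n\geq1,\ n\equiv b\ (\mathrm{mod}\ W)\\ u\mid n+h_i,\ v\mid n+h_j}}\nu_{F^*}(n)e^{-n/x}.
\]
For large $x$ the numbers $W,n+h_1,\dots,n+h_k$ are pairwise coprime, so we may restrict to pairwise coprime $u,v,W$. Expand $\nu_{F^*}$. The sum of $e^{-n/x}$ over a class modulo $r$ is $x/r+O(1)$, and the errors contribute $O(x^{7/10})$ in total.

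For the main term we follow the proof of \cite[Lemma 4.1]{Polymath}. Write
\[
F^*(t)=\int_{\mathbb R^k}\widetilde F^*(\xi)\prod_le^{-t_l(1+i\xi_l)}\,d\xi,\qquad \widetilde F^*(\xi)=\widetilde F_0(\xi_i)\widetilde F_0(\xi_j)\widetilde F^{(i,j)}\big((\xi_l)_{l\neq i,j}\big),
\]
where all the transforms decay rapidly. Use variables $\xi,\xi'$ for the two factors of the square, and put $z_l=(1+i\xi_l)/\log x$ and $z_l'=(1+i\xi_l')/\log x$. The sum over the sieve variables is an Euler product. Its factor at $p\nmid uvW$ is
\[
E_p=1-\frac1p\sum_{l=1}^k\big(p^{-z_l}+p^{-z_l'}-p^{-z_l-z_l'}\big).
\]
At $p^\alpha\,\|\,u$ only the $i$-th pair of sieve variables can contain $p$, and the factor is $p^{-\alpha}(1-p^{-z_i})(1-p^{-z_i'})$. The primes dividing $v$ behave in the same way. Define
\[
E=\prod_{p>w}E_p,\qquad \gamma_l(u)=\frac{\tau(u)^7}u\prod_{p\mid u}(1-p^{-z_l})(1-p^{-z_l'}).
\]
Then
\begin{equation}\label{sigma}
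\Sigma=\frac xW\iint\widetilde F^*(\xi)\widetilde F^*(\xi')\,E\sum_{u,v}\gamma_i(u)\gamma_j(v)\prod_{p\mid uv}E_p^{-1}\,d\xi\,d\xi'+O(x^{7/10}),
\end{equation}
with $u,v$ restricted as above.

We have $|(1-p^{-z_l})(1-p^{-z_l'})|\leq4\min(1,|z_l|\log p)$. By Mertens' estimates, there are absolute constants $C_2,C_3$ such that
\begin{equation}\label{gamma}
\sum_{u\leq x}|\gamma_l(u)|\leq\prod_{p\leq x}\Big(1+\frac{C_2\min(1,|z_l|\log p)}p\Big)\leq(2+|\xi_l|)^{C_3}.
\end{equation}
Also $E_p^{-1}=1+O(k/p)$ for $p>w$, and $\sum_{p>w}p^{-2}=o(1)$. Comparing Euler products as in \eqref{gamma}, we see that the sum over $u,v$ in \eqref{sigma} equals
\[
Z+o\big((2+|\xi_i|)^{C_3}(2+|\xi_j|)^{C_3}\big),\qquad Z=\sum_{u,v}\gamma_i(u)\gamma_j(v).
\]
Among the variables of integration, $Z$ involves only $\xi_i,\xi_i',\xi_j,\xi_j'$.

The proof of \cite[Lemma 4.1]{Polymath} shows that $E\ll(\log x)^{3k}$ everywhere, and that
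\[
E=(1+o(1))\mathcal B^{-k}\prod_{l=1}^k\omega(\xi_l,\xi_l'),\qquad \omega(\xi,\xi')=\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'},
\]
when all $|\xi_l|,|\xi_l'|\leq\sqrt{\log x}$. It also shows that the integral of $\widetilde F^{(i,j)}(\xi)\widetilde F^{(i,j)}(\xi')\prod_{l\neq i,j}\omega(\xi_l,\xi_l')$ equals $I(F^{(i,j)})$. By rapid decay, we may insert both approximations into \eqref{sigma} at a cost of $o(\cM)$. The integral then factors, and $\Sigma=(JI(F^{(i,j)})+o(1))\cM$, where by \eqref{gamma}
\[
|J|\leq\Big(\iint_{\mathbb R^2}|\widetilde F_0(\xi)\widetilde F_0(\xi')\omega(\xi,\xi')|\,(2+|\xi|)^{C_3}\,d\xi\,d\xi'\Big)^2.
\]
The right side is an absolute constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
If $n\geq x$ and both $n+h_i$ and $n+h_j$ are prime, then $\nu_F(n)=\nu_{F^*}(n)$. So the sum in question is at most $e^2T(Q,Q')$, where
\[
T(Q,Q')=\sum_{\substack{n\geq1\\ n\equiv b\ (\mathrm{mod}\ W)}}r_Q(n+h_i)r_{Q'}(n+h_j)\nu_{F^*}(n)e^{-n/x}.
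\]
Let $Q_1$ lie in the genus of $Q$, and $Q_1'$ in the genus of $Q'$. Expand $\nu_{F^*}$ into $O(x^{1/35+\epsilon})$ residue classes. Including the condition modulo $W$, their moduli are at most $Wx^{1/35}$. By (Q4), Lemma \ref{convolution} applies to the pairs $(\theta_Q-\theta_{Q_1},\theta_{Q'})$ and $(\theta_{Q'}-\theta_{Q_1'},\theta_{Q_1})$. Therefore
\[
T(Q,Q')-T(Q_1,Q_1')\ll x^{4/35+6/7+\epsilon}=x^{34/35+\epsilon}=o(\cM).
\]
Average over the $g^2$ choices of $(Q_1,Q_1')$. By (Q3) and Lemma \ref{divisor},
\[
T(Q,Q')=\frac1{g^2}\sum_{Q_1,Q_1'}T(Q_1,Q_1')+o(\cM)\leq\Big(\frac{36C_1I(F^{(i,j)})}{g^2}+o(1)\Big)\cM.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{forms}}

Fix $Q\in\Cl(D)$, and let $\cG$ be its genus. Put $c_1=1/(162C_0)$.

\begin{proposition}\label{many}
There are arbitrarily large $k$ with the following property. If $\cH$ is an admissible set of size $k$ with $h_i\bmod q_D\in R(\cG)$ for all $i$, then $h_j-h_i\in\cD(Q)$ for at least $c_1k^2$ pairs $i<j$.
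\end{proposition}

\begin{proof}
Take $k$ and $F$ from Proposition \ref{function}, with $\delta=\delta_Q$ and $\sigma_0=\min(\sigma_Q,1/200)$. Choose an isolating class $b\equiv0\pmod{q_D}$, and let $V(n)=\sum_i\one_Q(n+h_i)$. By Proposition \ref{asymptotics},
\begin{equation}\label{lower}
\sumb(V(n)-1)\nu_F(n)\geq\Big(\frac{\delta_Qks}3-2+o(1)\Big)\cM=(1+o(1))\cM.
\end{equation}
Since $b$ is isolating, $n+\cH$ contains at least $V(n)-1$ pairs of successive elements of $\cP_Q$. Their differences are at most $h_k$, and so they lie in $\cD(Q)$ once $x$ is large. Hence
\[
V(n)-1\leq\sum_{\substack{i<j\\ h_j-h_i\in\cD(Q)}}\one_Q(n+h_i)\one_Q(n+h_j).
\]
Multiply by $\nu_F(n)$ and sum over $n$. By Proposition \ref{pairs} and the inequality $1/g\leq\delta_Q$, each pair $(i,j)$ contributes at most
\[
(2C_0s^2\delta_Q^2+o(1))\cM=\Big(\frac1{c_1k^2}+o(1)\Big)\cM.
\]
Comparison with \eqref{lower} completes the proof.
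\end{proof}

It remains to average over $\cH$. Two random elements of $R(\cG)$ are congruent modulo an odd prime $p\mid D$ with probability about $2/p$. If $D$ has many small prime factors, their difference is therefore an atypical integer. To obtain an absolute constant, we choose a distribution on tuples that cancels this bias.

\begin{proof}[Proof of Theorem \ref{forms}]
Let $r=\lceil1/c_1\rceil$, and take $k>2r+1$ as in Proposition \ref{many}. Let $q$ be the least common multiple of $q_D$ and the primes up to $k$. Colour each index $i\in\{1,\dots,k\}$ by its class modulo $r$. We define random classes $t_1,\dots,t_k\bmod q$, independently at the different primes $p\mid q$.

\begin{enumerate}
\item If $p\leq2r+1$, all $t_i$ equal one fixed reduced class modulo $p$ (modulo $8$ if $p=2$) that is compatible with $R(\cG)$.
\item If $p>2r+1$ and $p\nmid D$, the $t_i$ are independent and uniform in $(\Z/p\Z)^\times$.
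\item If $p>2r+1$ and $p\mid D$, let $R_p$ be the coset of the squares given by (Q1), and toss a fair coin. On heads, the $t_i$ are independent and uniform in $R_p$. On tails, assign distinct elements of $R_p$ to the $r$ colours uniformly at random, and let $t_i$ be the element assigned to the colour of $i$.
\end{enumerate}

For $i,j$ of different colours, put $\rho(h)=q\,\mathbb P(t_i-t_j\equiv h\bmod q)$. This function is even, does not depend on $i,j$, and is a product of local factors $\rho_p$ of mean $1$.

We claim that $\rho_p(h)=1+O(1/p)$ for all $h$ when $p>2r+1$, with an absolute constant. In case (2) this is immediate. In case (3), a nonzero class has $p/4+O(1)$ representations as a difference of two elements of $R_p$, which proves the claim for $p\nmid h$. For $p\mid h$ we have $\rho_p(h)=p\cdot\frac12\cdot\frac2{p-1}$, as required. Thus $\rho_p$ has mean square $1+O(p^{-2})$. Since $r$ is an absolute constant, it follows that
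\begin{equation}\label{meansquare}
\frac1q\sum_{h\bmod q}\rho(h)^2\leq C_4
\end{equation}
with $C_4$ absolute.

Let $H\to\infty$ through multiples of $q$. Given the $t_i$, choose integers $m_i\in[1,H]$ with $m_i\equiv t_i\pmod q$, uniformly and independently. With probability $1-o(1)$ they are distinct. In that case they form a set satisfying the hypotheses of Proposition \ref{many}; it is admissible because no $m_i$ has a prime factor $p\leq k$.

At most $k^2/(2r)\leq c_1k^2/2$ unordered pairs of indices have the same colour. So at least $c_1k^2/2$ of the at most $k^2/2$ pairs with different colours satisfy $|m_i-m_j|\in\cD(Q)$. For such $i,j$ we also have $\mathbb P(m_i-m_j=h)\leq\rho(h)/H$. Taking expectations and applying the Cauchy--Schwarz inequality with \eqref{meansquare}, we obtain
\[
c_1-o(1)\leq\frac2H\sum_{h\in\cD(Q)\cap[1,H]}\rho(h)\leq2\Big(C_4\frac{|\cD(Q)\cap[1,H]|}H\Big)^{1/2}.
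\]
The theorem follows with $c=c_1^2/(4C_4)$.
\end{proof}

\section{Proofs of Theorems \ref{dihedral} and \ref{conductor}}

We first show that the pairs of primes supplied by Proposition \ref{fifty} are spread out over the class group.

\begin{proposition}\label{measure}
Let $\cH$ be admissible with $k=50$. There is a constant $B(\cH)$ with the following property. Let $D<0$ be a discriminant, and suppose that $a+h_l\bmod q_D\in R(\cG_l)$ for an integer $a$ and genera $\cG_1,\dots,\cG_{50}$. Then there are $i<j$ and a probability measure $\kappa$ on $\cG_i\times\cG_j$ such that:
\begin{enumerate}
\item $\kappa(Q,Q')\leq B(\cH)/g^2$ for all $(Q,Q')$;
\item if $\kappa(Q,Q')>0$, there are infinitely many pairs of consecutive primes $p\in\cP_Q$, $p'\in\cP_{Q'}$ with $p'-p=h_j-h_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lift $a$ to an isolating class $b$. For each $n$ counted by Proposition \ref{fifty}, let $i<j$ be the first two indices for which $n+h_i$ and $n+h_j$ are prime. These primes are consecutive. By (Q1), we can choose $Q\in\cG_i$ and $Q'\in\cG_j$ representing them.

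Along some sequence $x\to\infty$, one fixed pair $(i,j)$ arises from at least $c_0\cM/\binom{50}2$ integers $n$. After passing to a subsequence, the distribution of $(Q,Q')$ over these $n$ converges to a probability measure $\kappa$. This measure satisfies (2).

Let $F(t)=\prod_lF_0(t_l/\eta_1)$, where $\eta_1=\min(\eta,1/50)$. Then $F\in\cS_{50}(1/200)$, and $\nu_F(n)=1$ for every $n$ under consideration. Proposition \ref{pairs} gives (1) with $B(\cH)=\binom{50}2C_0I(F^{(1,2)})/c_0$, which does not depend on $D$.
\end{proof}

\begin{lemma}\label{bessel}
Let $\kappa$ be a probability measure on a finite set $\Omega$ giving mass at most $B/|\Omega|$ to each point. Let $\pi_t:\Omega\to\Omega_t$ be finitely many maps which, under the uniform measure on $\Omega$, are uniformly distributed and pairwise independent. Let $\varepsilon_t$ be the proportion of $\Omega_t$ outside $\pi_t(\operatorname{supp}\kappa)$. Then $\sum_t\varepsilon_t/(1-\varepsilon_t)\leq B$.
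\end{lemma}

\begin{proof}
Work in $L^2$ of the uniform probability measure. Let $\psi=|\Omega|\kappa$, so that $\|\psi\|^2\leq B$. Let $\psi_t$ be the conditional expectation of $\psi$ given $\pi_t$. Then $\psi_t-1$ is the projection of $\psi$ onto the space of mean-zero functions of $\pi_t$. These spaces are mutually orthogonal, so $\sum_t\|\psi_t-1\|^2\leq B$. The function $\psi_t$ has mean $1$ and is supported on a set of measure $1-\varepsilon_t$. By the Cauchy--Schwarz inequality, $\|\psi_t-1\|^2=\|\psi_t\|^2-1\geq\varepsilon_t/(1-\varepsilon_t)$.
\end{proof}

By \cite[Theorem 3.3]{Polymath}, there is an admissible set $\cH_0\subset[0,246]$ of size $50$ containing $0$. Its elements are even. By Weil's bound for character sums, there is an absolute constant $p_0>492$ with the following property. For every prime $p>p_0$, and for $\cH=\cH_0$ or $2\cH_0$, the Legendre symbols $(\frac{a+h_l}p)$, $1\leq l\leq50$, take every pattern of signs as $a$ varies modulo $p$.

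\subsection{Dihedral extensions}

\begin{proof}[Proof of Theorem \ref{dihedral}]
Choose $D_0$ so that every fundamental discriminant of absolute value greater than $D_0$ has a prime factor greater than $p_0$. Let $\cH=\cH_0$ if $|D_L|>D_0$, and $\cH=|D_L|\cH_0$ otherwise. This set is admissible and has diameter at most $H$. Only finitely many sets arise as $L$ varies, and we let $B$ be the largest of the constants $B(\cH)$.

It suffices to treat a finite family $K_1,\dots,K_s$. Their compositum is odd dihedral over $L$, so by (Q2) it lies in $K_D$ for some $D=D_Lf^2$. We can choose $a$ so that every $a+h_l$ is reduced modulo $q_D$ and
\begin{equation}\label{split}
\Big(\frac{D_L}{a+h_l}\Big)=1\qquad(1\leq l\leq50).
\end{equation}
If $|D_L|\leq D_0$, take $a\equiv1\pmod{D_L}$ and use admissibility at the other primes. If $|D_L|>D_0$, let $p>p_0$ divide $D_L$. First choose $a$ away from $p$ by admissibility, and then choose the Legendre symbols modulo $p$ so that \eqref{split} holds. By (Q1), Proposition \ref{measure} applies. It gives a measure $\kappa$ on $\Omega=\cG_i\times\cG_j$.

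Restriction gives surjections $\Cl(D)\to A_{K_t}$. For $t\neq u$ the map $\Cl(D)\to A_{K_t}\times A_{K_u}$ is also surjective, since $K_t\cap K_u=L$. The targets have odd order, so all these maps remain surjective on $\Cl(D)^2$. Hence the induced maps $\pi_t:\Omega\to A_{K_t}^2$ are uniformly distributed and pairwise independent. By (Q2) and Proposition \ref{measure}(2), every element of $\pi_t(\operatorname{supp}\kappa)$ is $H$-attained. Thus $\varepsilon_H(K_t)\leq\varepsilon_t<1$, and Lemma \ref{bessel} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exceptions}]
Since $n$ is prime, any two of these extensions intersect in $L$. If $\varepsilon_H(K)>0$, then $\varepsilon_H(K)\geq n^{-2}$, so this happens for at most $Bn^2$ fields $K$. This settles the pairs of classes contained in $A_K$.

The elements outside $A_K$ form a single conjugacy class, which corresponds to the primes inert in $L$. Choose $a$ as in the preceding proof, with $-1$ on the right of \eqref{split}. (When $|D_L|\leq D_0$, start from a class modulo $D_L$ on which the character is $-1$.) Lift $a$ to an isolating class and apply Proposition \ref{fifty}.
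\end{proof}

\subsection{Forms of prime conductor}

\begin{proof}[Proof of Theorem \ref{conductor}]
Let $\cH=2\cH_0$. Its elements are multiples of $4$, and its diameter is at most $492$. Let $\ell_1,\dots,\ell_s>p_0$ be distinct primes, let $f$ be their product, and put $D=-4f^2$.

There are two genera of discriminant $-4\ell_t^2$. They are distinguished by the Legendre symbol modulo $\ell_t$ of the primes they represent. Let $\cG^{(t)}$ be one that contains at least $N(\ell_t)/2$ exceptional classes. Choose $a\equiv1\pmod8$ such that, for all $t$ and $l$, the symbol $(\frac{a+h_l}{\ell_t})$ has the sign belonging to $\cG^{(t)}$. Proposition \ref{measure} gives a measure $\kappa$ on $\Omega=\cG_i\times\cG_j$.

For every $m\geq1$ we have
\[
\Cl(-4m^2)\cong(\Z[\sqrt{-1}]/m)^\times\big/\big\langle\sqrt{-1},\,(\Z/m\Z)^\times\big\rangle.
\]
By the Chinese Remainder Theorem, the natural map $\Cl(D)\to\prod_t\Cl(-4\ell_t^2)$ is surjective, and so it maps squares onto squares. By (Q2), a prime $p\nmid D$ represented by a class is also represented by its images. We therefore obtain maps $\pi_t:\Omega\to\cG^{(t)}\times\cG^{(t)}$ that are uniformly distributed and independent.

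If $Q\in\cG^{(t)}$ is exceptional, then $(Q,Q)\notin\pi_t(\operatorname{supp}\kappa)$. Since $|\cG^{(t)}|\leq(\ell_t+1)/4$, we have $\varepsilon_t\geq N(\ell_t)/\ell_t^2$. Lemma \ref{bessel} gives
\[
\sum_{t=1}^s\frac{N(\ell_t)}{\ell_t^2}\leq B(2\cH_0).
\]
The right side does not depend on $\ell_1,\dots,\ell_s$, and the theorem follows.
\end{proof}

\end{document}
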